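\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Minimal solutions of the vector Painlev\'e system]{Minimal solutions of the vector Painlev\'e system in dimensions two to five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entire energy minimizing solutions $y:\R^n\to\R^m$ of the extended Painlev\'e system $\Delta y-x_1y-2|y|^2y=0$. For $2\le n\le5$ and $m\ge n$ we prove, with no growth assumption, that each of them is the Hastings--McLeod solution times a constant unit vector. The range of $m$ is optimal, since for every $m\le n-1$ we construct a minimal solution with a zero. The case $n=m=2$ answers a question of Smyrnelis coming from the theory of liquid crystals. For $m\ge3$ and $n\le5$ we also show that every minimal solution is described at infinity by minimizing harmonic cones in the variables $x_2,\dots,x_n$ alone. In particular, for $(n,m)=(4,3)$ and $(5,4)$, every minimal solution which is not one dimensional has degree $\pm1$ in each hyperplane $x_1=\mathrm{Const}$.
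\end{abstract}

\maketitle

\section{The vector Painlev\'e system}

\subsection{The model}
We consider smooth solutions of
\begin{equation}\label{pain}
\Delta y-x_1y-2|y|^2y=0,\qquad y:\R^n\to\R^m,\quad x=(x_1,z)\in\R\times\R^{n-1}.
\end{equation}
This is the Euler--Lagrange equation of
\[
E(y,\Omega)=\int_\Omega\Big[\frac12|\nabla y|^2+\frac12x_1|y|^2+\frac12|y|^4\Big].
\]
A solution is \emph{minimal} if $E(y,\operatorname{supp}\phi)\le E(y+\phi,\operatorname{supp}\phi)$ for all $\phi\in C_0^\infty(\R^n;\R^m)$.

Minimal solutions are the boundary layer profiles of Ginzburg--Landau energies whose linear coefficient changes sign. In the liquid crystal model of \cite{CDKSV,CKS1} they describe the molecules at the edge of the illuminated zone, in a layer of width $\epsilon^{2/3}$. As explained in \cite[\S1.2]{Sm}, the defect known as the shadow vortex can stay in this layer only if \eqref{pain} has a minimal solution $\R^2\to\R^2$ with a zero.

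\subsection{Known solutions}
Let $h$ be the Hastings--McLeod solution of $h''=xh+2h^3$. It satisfies $h>0$, $h'<0$ and (cf. \cite{HM,DZ})
\begin{equation}\label{asy}
h(x)\sim\operatorname{Ai}(x)\ \ (x\to+\infty),\qquad h(x)=\sqrt{|x|/2}\,\big(1+O(|x|^{-3})\big)\ \ (x\to-\infty).
\end{equation}
It gives the one dimensional solutions
\begin{equation}\label{triv}
y(x)=h(x_1)\,\n,\qquad \n\in\SF^{m-1}.
\end{equation}
For $n=1$ these are the only minimal solutions bounded at $+\infty$ \cite{CDKSV,Sm}. For $n=2$, $m=1$, a solution connecting $-h$ to $h$ was found in \cite{CKS2}, and it is minimal \cite{So}. For $m=n-1\ge2$, Smyrnelis \cite{Sm} constructed a vortex $y_{\rm rad}(x_1,|z|)z/|z|$, minimal for equivariant perturbations.

Two questions are raised in \cite[\S1.6]{Sm}. Are there minimal solutions $\R^2\to\R^m$, $m\ge2$, other than \eqref{triv}? And, in low dimensions, do the minimal solutions of \eqref{pain} have the same structure as those of the Ginzburg--Landau system? We know of no earlier classification theorem for \eqref{pain} with $n,m\ge2$.

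\subsection{The Ginzburg--Landau system and harmonic cones}
The minimal solutions of $\Delta\eta=(|\eta|^2-1)\eta$, $\eta:\R^d\to\R^d$, were classified in \cite{Mi,Sa} for $d=2$ and in \cite{MP} for $d=3$. See \cite{Pi} for $d\ge4$, and \cite{IN,LZ} for recent results on balls and on stable solutions.

When the target has dimension $m\ge3$, minimal solutions are governed at infinity by \emph{minimizing tangent maps}. These are the $0$-homogeneous maps $\phi\in H^1_{\rm loc}(\R^d;\SF^{m-1})$ which minimize the Dirichlet integral among sphere valued maps equal to $\phi$ outside a compact set. We use two known facts about them.
\begin{itemize}
\item[(T1)] If $2\le d\le4$ and $m\ge d+1$, every minimizing tangent map is constant. This is immediate for $d=2$. See \cite{SU2} for $d=3$, \cite{SU2,Ok,LW} for $d=4$, and \cite{Li} for the optimal range of dimensions.
\item[(T2)] If $m=d\in\{3,4\}$, every nonconstant minimizing tangent map has the form $Az/|z|$ with $A\in O(d)$. See \cite{BCL} for $d=3$ and \cite{LW,Na} for $d=4$.
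\end{itemize}

\subsection{Main results}

\begin{theorem}\label{thmA}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $n\le5$ and $m\ge n$, the minimal solutions of \eqref{pain} are exactly the maps \eqref{triv}.
\item[(ii)] If $1\le m\le n-1$, there is a minimal solution of \eqref{pain} with $y(0)=0$ and $y\not\equiv0$.
\end{itemize}
\end{theorem}

Thus, up to dimension five, minimal solutions other than \eqref{triv} exist if and only if $m\le n-1$. The case $n=2$ answers the first question in the negative. It also excludes the shadow vortex from the layer of width $\epsilon^{2/3}$, which is one of the consequences anticipated in \cite[\S1.6]{Sm}. The next theorem answers the second question at the level of the behaviour at infinity.

\begin{theorem}\label{thmB}
Let $3\le n\le5$, $m\ge3$, and let $y$ be a minimal solution of \eqref{pain}.
\begin{itemize}
\item[(i)] Every sequence $R_k\to\infty$ has a subsequence along which
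\[
\frac{y(R_kx)}{h(R_kx_1)}\longrightarrow\phi(z)\qquad\text{in }H^1_{\rm loc}(\{x_1<0\}),
\]
where $\phi:\R^{n-1}\to\SF^{m-1}$ is a minimizing tangent map. The map $\phi$ is constant if and only if $y$ has the form \eqref{triv}.
\item[(ii)] Suppose that $m=n-1$ and that $y$ is not of the form \eqref{triv}. Then every such limit is $Az/|z|$ for some $A\in O(n-1)$. For every $b>0$,
\begin{equation}\label{mod}
|y(x)|/h(x_1)\to1\quad\text{as }|z|\to\infty,\text{ uniformly for }-b|z|\le x_1\le b.
\end{equation}
For every $x_1\in\R$, the map $z\mapsto y(x_1,z)$ has degree $\pm1$ on large spheres, and hence has a zero.
\end{itemize}
\end{theorem}

Combining the two theorems, we obtain minimal vortices $\R^4\to\R^3$ and $\R^5\to\R^4$. By \eqref{mod}, the zeros of any such vortex satisfy $|z|=o(|x_1|)$ as $x_1\to-\infty$.

\subsection{Method and remaining questions}
After division by $h$, as in \cite{LM,So}, the energy becomes a Ginzburg--Landau energy with weight $h^2\approx(-x_1)^+/2$. At large scales this is the energy of axially symmetric maps in $\R^{n+1}$, so one would expect the behaviour of dimension $n+1$. The theorems say that the relevant dimension is $n-1$. The proof has three steps.
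\begin{itemize}
\item[(a)] A Hamiltonian identity on the hyperplanes $x_1=\mathrm{Const.}$, of the type studied in \cite{Gui}, shows that the boundary layer carries little energy. This gives a monotonicity formula.
\item[(b)] The averaged projections of Hardt, Kinderlehrer and Lin \cite{HKL} give energy bounds and compactness.
\item[(c)] The second variation in the direction $x_1$ shows that the limits do not depend on $x_1$. Such test functions were used for scalar equations with rotational symmetry in \cite{CR,FR}.
\end{itemize}
Steps (a) and (b) work in every dimension.

We do not treat $n=6,7$ in Theorem \ref{thmA}(i). We do not expect it to hold for $n\ge8$, since the equator map is minimizing in $\R^7$ \cite{JK}. We also do not classify the minimal solutions with $m=2$ and $n\ge3$, and we do not prove that the vortices in Theorem \ref{thmB}(ii) are equivariant.

\section{General results for entire solutions}\label{sec2}

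In this section $y$ is any solution of \eqref{pain} with $n\ge2$. Constants $c,C>0$ depend only on $n$ and $m$ unless otherwise indicated. We set $t=-x_1$, write points as $(t,z)$, and define
\[
\omega(t)=h(-t)^2,\qquad \ell=\omega/\omega'>0,\qquad t_\pm=\max(\pm t,0).
\]
By \eqref{asy} and the equation for $h$, the function $h(-t)-\sqrt{t/2}$ is $O(t^{-5/2})$ as $t\to+\infty$, and its second derivative is $O(t^{-3/2})$. Its first derivative is therefore $O(t^{-2})$. Also $h'\sim\operatorname{Ai}'$ at $+\infty$. Hence
\begin{equation}\label{om}
\begin{gathered}
\omega\le C(1+t_+)e^{-t_-},\qquad \lim_{t\to+\infty}\omega(t)/t=\tfrac12,\\
|\ell-t|\le C\ \text{ and }\ \ell\ge c(1+t)\ \text{ for }t\ge0,\qquad c(1+|t|)^{-1/2}\le\ell\le C\ \text{ for }t\le0.
\end{gathered}
\end{equation}
The quotient $w=y/h$ solves
\begin{equation}\label{weq}
\Delta w+w_t/\ell=2\omega(|w|^2-1)w.
\end{equation}
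Its energy density is
\[
e(w)=\tfrac12\omega|\nabla w|^2+p(w),\qquad p(w)=\tfrac12\omega^2(1-|w|^2)^2 .
\]
If $W-w$ has compact support in $\Omega$, an integration by parts gives
\begin{equation}\label{split}
E(hW,\Omega)-E(hw,\Omega)=\int_\Omega\big[e(W)-e(w)\big].
\end{equation}
The solutions \eqref{triv} are those with $e(w)\equiv0$, and by \eqref{split} they are minimal. We abbreviate $e=e(w)$ and $p=p(w)$.

\begin{lemma}\label{bound}
We have $|w|\le1$ and $|\nabla w|\le C(1+|t|)^{1/2}$.
\end{lemma}

\begin{proof}
Since $h$ is a positive solution of the O.D.E., we have $\int|\nabla\varphi|^2+(x_1+2h^2)\varphi^2\ge0$ for compactly supported $\varphi$. The function $x_1+2h^2$ is bounded below and tends to $+\infty$ as $x_1\to+\infty$. So for some small $\varepsilon,\lambda>0$,
\[
\int|\nabla\varphi|^2+(x_1+6h^2)\varphi^2\ge\int\big[\varepsilon(x_1+2h^2)+4h^2\big]\varphi^2\ge\lambda\int\varphi^2 .
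\]
Let $v=(|y|-h)_+$. On $\{v>0\}$ we have $\Delta|y|\ge x_1|y|+2|y|^3$, hence $\Delta v\ge(x_1+6h^2)v+2v^3$. Testing with $v\zeta^2$, where $\zeta$ has compact support, gives
\[
\int(\lambda v^2+2v^4)\zeta^2\le\int v^2|\nabla\zeta|^2 .
\]
Let $q=2n/(n-1)\in(2,4]$, so that $\lambda v^2+2v^4\ge cv^q$. Take $\zeta=\chi^n$, where $\chi$ is a standard cutoff between $B_R$ and $B_{2R}$. Young's inequality gives $\int v^q\chi^{2n}\le C\int|\nabla\chi|^{2n}\le CR^{-n}$, so $v\equiv0$.

The gradient bound follows from \eqref{om}, \eqref{weq} and interior estimates on balls of radius $(1+|t|)^{-1/2}$.
\end{proof}

We measure the energy on half-balls with a half-cylinder attached. Set
\[
r=(t_+^2+|z|^2)^{1/2},\qquad\Omega_R=\{r<R\},\qquad\E(R)=\int_{\Omega_R}e .
\]
By Lemma \ref{bound}, $e\le C(1+|t|)\omega$. Hence $\E(R)\le CR^{n+2}$ for $R\ge1$, and the quantity
\[
\mathcal A(R)=R^{-2}\sum_{j\ge0}\exp(-2^{j-2})\,\E(2^jR)
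\]
is finite. The next lemma is the basic estimate of the paper.

\begin{lemma}\label{layer}
There is $R_0\ge 2$ such that for all $R\ge R_0$ and $T\ge1$,
\[
\int_{\Omega_R\cap\{t<T\}}e\le CT^2\mathcal A(R).
\]
\end{lemma}

\begin{proof}
We may assume $T\le R/8$, since $\E(R)\le CR^2\mathcal A(R)$. Let $g(z)=\exp(-|z|/R)$, and define the functions of $t$
\[
K=\int g|w_t|^2dz,\quad G=\int g|\nabla_zw|^2dz,\quad P=\int g\frac p\omega\,dz,\quad S=\frac{G-K}2+P .
\]
Note that $\int ge\,dz=\omega(S+K)$, $G\le2S+K$ and $K\ge-2S$. Differentiating and using \eqref{weq}, we find
\[
S'=\frac{K+P}\ell-\int w_t\cdot(\nabla_zg\cdot\nabla_z)w\,dz\ \ge\ \frac K\ell-\frac{\sqrt{KG}}R\ \ge\ \frac{3K}{4\ell}-\frac{\ell}{R^2}(2S+K).
\]
If $R_0$ is large, then $\ell\le R/2$ for $t\le R/4$, and on this half-line $S'\ge K/(2\ell)-2\ell S/R^2$. With $I(t)=\exp\big(-2R^{-2}\int_t^{R/4}\ell\big)$ this reads
\begin{equation}\label{IS}
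(IS)'\ge\frac{IK}{2\ell}\qquad\text{for }t\le R/4 .
\end{equation}
By \eqref{om}, and enlarging $R_0$, we have $c\exp(-t_-/2)\le I\le1$ there.

Since $K\ge-2S$, \eqref{IS} implies $(\omega IS)'\ge0$. By Lemma \ref{bound}, $\omega IS\to0$ as $t\to-\infty$. Hence $S\ge0$ for $t\le R/4$. Integrating \eqref{IS}, we obtain for $t\le R/8\le t'\le R/4$
\[
I(t)S(t)+\int_{-\infty}^{R/8}\frac{IK}{2\ell}\le2S(t')\le\frac CR\int g\,e(t',z)\,dz .
\]
The average of the right hand side over $t'\in[R/8,R/4]$ is at most $C\mathcal A(R)$, as one sees by splitting dyadically in $|z|$. Therefore
\[
\int_{-\infty}^T\omega(S+K)\,dt\le C\mathcal A(R)\Big(\int_{-\infty}^T\frac\omega I\,dt+\sup_{t\le T}\frac{\ell\omega}I\Big)\le CT^2\mathcal A(R).
\]
The lemma follows because $g\ge c$ on $\Omega_R$.
\end{proof}

Multiplying \eqref{weq} by $\omega X\cdot\nabla w$ gives the Pohozaev identity
\begin{equation}\label{poho}
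\int\Big[e\dv X-\omega\sum_{i,j}\partial_iw\cdot\partial_jw\,\partial_iX^j+\frac{e+p}\ell X^t\Big]=0 .
\end{equation}
It holds for every bounded Lipschitz vector field $X$ supported in some $\overline{\Omega_R}$, because $e$ decays exponentially as $t\to-\infty$.

Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,\frac12]$ and $\psi=0$ on $[1,\infty)$. Set
\[
\Theta(R)=R^{1-n}\int\psi(r/R)\,e,\qquad M(R)=\sup_{R'\ge R}\frac{\E(R')}{(R')^{n-1}} .
\]
We write $\partial_r=\nabla r\cdot\nabla$, where $\nabla r=(t_+,z)/r$ is a unit vector.

\begin{lemma}\label{mono}
Suppose that $M(R_0)<\infty$. Then for $R\ge R_0$,
\begin{equation}\label{monoeq}
\Theta'(R)\ge R^{-n}\int\frac rR\,|\psi'(r/R)|\,\omega|\partial_rw|^2-\frac{CM(R)}{R^2}.
\end{equation}
The limit $\Theta_\infty=\lim_{R\to\infty}\Theta(R)$ exists. It vanishes if and only if $y$ has the form \eqref{triv}.
\end{lemma}

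\begin{proof}
Taking $X=\psi(r/R)(t_+,z)$ in \eqref{poho}, we get
\[
R^n\Theta'(R)=\int\frac rR|\psi'(r/R)|\,\omega|\partial_rw|^2+\int\psi(r/R)\,\mathcal R ,
\]
where
\[
\mathcal R=\Big(\frac t\ell-1\Big)\frac\omega2|\nabla w|^2+\Big(1+\frac{2t}\ell\Big)p\ \ \text{ for }t>0,\qquad\mathcal R=-\omega|\nabla_zw|^2\ \ \text{ for }t<0 .
\]
By \eqref{om}, $\mathcal R\ge-Ce/(1+t_+)$. Summing Lemma \ref{layer} over dyadic $T\le2R$ gives
\[
\int_{\Omega_R}\frac e{1+t_+}\le CR\,\mathcal A(R)\le CR^{n-2}M(R).
\]
This proves \eqref{monoeq}. Since $\Theta$ is bounded, $\Theta_\infty$ exists.

For $R'\ge R\ge R_0$ we now have
\[
(R')^{1-n}\E(R')\le2^{n-1}\Theta(2R')\le2^{n-1}\big(\Theta_\infty+CM(R)/R\big).
\]
Taking the supremum over $R'$ gives $M(R)\le2^n\Theta_\infty$ for large $R$. Hence $\Theta_\infty=0$ forces $e\equiv0$. The converse is clear.
\end{proof}

We also need the usual interior monotonicity.

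\begin{lemma}\label{inner}
Let $x^0=(t_0,z_0)$ with $t_0\ge1$, and let $F(s)=s^{2-n}\int_{B_s(x^0)}e$. Then $F(s)\le CF(s')$ for $0<s\le s'\le t_0/2$. If $|w(x^0)|\le1-\gamma$ with $\gamma>0$, then $F(s)\ge c_\gamma t_0$ for $1/2\le s\le t_0/2$.
\end{lemma}

\begin{proof}
In \eqref{poho} let $X$ tend to $(x-x^0)\mathbf 1_{B_s(x^0)}$. Since $\ell\ge ct_0$ on this ball,
\[
(n-2)\int_{B_s}e\le s\int_{\partial B_s}e+\frac{Cs}{t_0}\int_{B_s}e .
\]
That is, $F'\ge-CF/t_0$, which gives the first claim. If $|w(x^0)|\le1-\gamma$, Lemma \ref{bound} gives $p\ge c\gamma^2t_0^2$ on the ball of radius $s=c\gamma t_0^{-1/2}$. So $F(s)\ge c\gamma^4t_0$, and the second claim follows from the first.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

Until the last proof, $y=hw$ is a minimal solution and $m\ge2$. We begin with a comparison inequality. For $0<\delta\le\frac14$, let $\Lambda=\log(1/\delta)$ if $m=2$, and $\Lambda=1$ if $m\ge3$.

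\begin{lemma}\label{glue}
Let $\chi_1,\chi_2:\R^n\to[0,1]$ be Lipschitz functions supported in some $\overline{\Omega_R}$, with $\chi_1=1$ on $\{\chi_2>0\}$. Set $U=\{\chi_2=1\}$ and $Z=\{\chi_1>0\}\setminus U$. Let $v$ be an $\SF^{m-1}$-valued $H^1_{\rm loc}$ map on a neighbourhood of $\operatorname{supp}\chi_1$, with $\int_{U\cup Z}e(v)<\infty$. Then
\[
\int_Ue\le\int_Ue(v)+C\Lambda\int_Z\Big[e+e(v)+\omega|w-v|^2\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)\Big]+C\delta^2\int_Z\omega^2 .
\]
\end{lemma}

\begin{proof}
For $a,\xi\in\R^m$ with $|a|<\frac12$, $|\xi|\le1$ and $\xi\ne a$, let $\pi_a(\xi)$ be the point where the ray from $a$ through $\xi$ meets $\SF^{m-1}$. Put
\[
\Pi_a(\xi)=a+\min\big(1,|\xi-a|/\delta\big)\big(\pi_a(\xi)-a\big),\qquad\Pi_a(a)=a .
\]
This is a Lipschitz map of the closed unit ball into itself. It is sphere valued for $|\xi-a|\ge\delta$, and
\[
|D\Pi_a(\xi)|\le\frac C{\max(|\xi-a|,\delta)},\qquad|\Pi_a(\xi)-\xi|\le C(1-|\xi|).
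\]
The second inequality holds because the ray meets the sphere at an angle bounded below.

Define
\[
\xi=(1-\chi_2)w+\chi_2v,\qquad W_a=(1-\chi_1)w+\chi_1\Pi_a(\xi).
\]
Then $|W_a|\le1$, $W_a=v$ on $U$, and $W_a=w$ outside $U\cup Z$. Minimality and \eqref{split} give $\int_{U\cup Z}e\le\int_{U\cup Z}e(W_a)$. Here we use density, and if necessary we interpolate linearly between $W_a$ and $w$ in a slab $-L-1<t<-L$. The cost of this tends to $0$ as $L\to\infty$.

Where $\chi_1<1$ we have $\xi=w$, so $|\Pi_a(\xi)-w|\le C(1-|w|)\le C|w-v|$. Therefore, on $Z$,
\begin{align*}
|\nabla W_a|&\le C\,\frac{|\nabla w|+|\nabla v|+|w-v|\,(|\nabla\chi_1|+|\nabla\chi_2|)}{\max(|\xi-a|,\delta)},\\
p(W_a)&\le Cp(w)+\omega^2\,\mathbf 1_{\{|\xi-a|<\delta\}}.
\end{align*}
Now average over $a$. The mean of $\max(|\xi-a|,\delta)^{-2}$ is at most $C\Lambda$, and the mean of the indicator function is at most $C\delta^2$.
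\end{proof}

\begin{lemma}\label{growth}
For $R\ge2$ we have $\E(R)\le CR^{n-1}$ if $m\ge3$, and $\E(R)\le CR^{n-1}(\log R)^5$ if $m=2$.
\end{lemma}

\begin{proof}
Let $R\le\rho<\rho+s\le2R$. Apply Lemma \ref{glue} with $v$ constant, $\delta=R^{-2}$, and $\chi_1,\chi_2$ functions of $r$ such that $U=\{r\le\rho\}$, $Z\subset\Omega_{\rho+s}$ and $|\nabla\chi_i|\le2/s$. Since $\int_{\Omega_{2R}}\omega\le CR^{n+1}$ and $\int_{\Omega_{2R}}\omega^2\le CR^{n+2}$, we obtain
\[
\E(\rho)\le C\Lambda\big[\E(\rho+s)-\E(\rho)+s^{-2}R^{n+1}\big].
\]
Thus $\E(\rho)\le\theta\,[\E(\rho+s)+s^{-2}R^{n+1}]$ with $\theta=C\Lambda/(1+C\Lambda)$. Iterate from $\rho=R$ with steps $s_j=R/(2j^2)$, whose sum is less than $R$. Since $\E(2R)<\infty$, we get
\[
\E(R)\le4R^{n-1}\sum_{j\ge1}j^4\theta^j\le C\Lambda^5R^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(i) for $n=2$]
By Lemma \ref{growth}, $\mathcal A(R)\le CR^{-1}(\log R)^5\to0$. Letting $R\to\infty$ in Lemma \ref{layer}, with $T$ fixed but arbitrary, gives $e\equiv0$.
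\end{proof}

From now on $n\ge3$ and $m\ge3$, so that $M(R_0)\le C$ and Lemma \ref{mono} applies. Let $H=\{t>0\}$. For $R_k\to\infty$, set $w_k(x)=w(R_kx)$, $\omega_k(t)=\omega(R_kt)/R_k$, and
\[
e_k(x)=R_k\,e(R_kx)=\tfrac12\omega_k|\nabla w_k|^2+\tfrac12R_k^3\omega_k^2(1-|w_k|^2)^2 .
\]
Then $\omega_k\to t/2$ locally uniformly in $H$, and $\int_{\Omega_\rho}e_k=R_k^{1-n}\E(\rho R_k)$.

\begin{lemma}\label{blow}
Along a subsequence, $w_k\to u$ in $H^1_{\rm loc}(H)$, where $|u|=1$ and:
\begin{itemize}
\item[(a)] $u$ minimizes $\int t|\nabla u|^2$ among sphere valued maps equal to $u$ outside a compact subset of $H$;
\item[(b)] $e_k\to\frac14t_+|\nabla u|^2$ in $L^1(\Omega_\rho)$ for every $\rho>0$, the limit being understood as $0$ for $t\le0$;
\item[(c)] $u$ is $0$-homogeneous.
\end{itemize}
In particular $\Theta_\infty=\frac14\int_H\psi(r)\,t|\nabla u|^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{growth} we may assume that $w_k\to u$ weakly in $H^1_{\rm loc}(H)$ and strongly in $L^2_{\rm loc}(H)$, that $|u|=1$, and that $e_k\,dx\rightharpoonup\mu$ as measures on $H$.

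Let $B\Subset H$ be a ball with $\mu(\partial B)=0$. Every compact subset of $H$ lies in such a ball. Let $v\in H^1_{\rm loc}(H;\SF^{m-1})$ equal $u$ outside a compact subset of $B$. Apply the rescaled Lemma \ref{glue} with $U=\overline B$ and $Z$ a thin shell around $B$. Let first $\delta\to0$ and then $k\to\infty$. Since $w_k\to v$ in $L^2(Z)$,
\[
\mu(B)\le\frac14\int_Bt|\nabla v|^2+C\mu(\overline Z)+C\int_Zt|\nabla u|^2 .
\]
The last two terms tend to $0$ with the width of the shell. On the other hand, lower semicontinuity gives $\frac14\int_Bt|\nabla u|^2\le\mu(B)$. This proves (a).

The choice $v=u$ shows that $w_k\to u$ strongly in $H^1(B)$ and that the potential part of $e_k$ tends to $0$ in $L^1(B)$. By Lemma \ref{layer}, for fixed $\rho,\tau>0$ and large $k$,
\[
\int_{\Omega_\rho\cap\{t<\tau\}}e_k\le C\tau^2\rho^{n-3}.
\]
This proves (b).

Finally, integrate \eqref{monoeq} from $\rho_1R_k$ to $\rho_2R_k$ and let $k\to\infty$. Since $\Theta$ converges,
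\[
\int_{\rho_1}^{\rho_2}\rho^{-n}\int_H\frac r\rho\,|\psi'(r/\rho)|\,t|\partial_ru|^2\,dx\,d\rho=0
\]
for all $0<\rho_1<\rho_2$. Hence $\partial_ru=0$.
\end{proof}

The next lemma is where the restriction $n\le5$ enters. The map $u$ may be singular, so we use only variations of the domain.

\begin{lemma}\label{rigid}
If $n\le5$, the map $u$ of Lemma \ref{blow} does not depend on $t$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty(H)$. For small $|s|$, let $\Phi_s(t,z)=(t+s\varphi(t,z),z)$ and $u_s=u\circ\Phi_s^{-1}$. On a ball containing $\operatorname{supp}\varphi$, a change of variables gives
\begin{align*}
\int t|\nabla u_s|^2=\int(t+s\varphi)\Big[(1+s\varphi_t)|\nabla_zu|^2&-2s\,u_t\cdot(\nabla_z\varphi\cdot\nabla_z)u\\
&+\frac{1+s^2|\nabla_z\varphi|^2}{1+s\varphi_t}|u_t|^2\Big].
\end{align*}
The bracket equals $|\nabla u|^2+sN(\varphi)+s^2|\nabla\varphi|^2|u_t|^2+O(s^3)|u_t|^2$, where
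\[
N(\varphi)=\varphi_t\big(|\nabla_zu|^2-|u_t|^2\big)-2u_t\cdot(\nabla_z\varphi\cdot\nabla_z)u .
\]
By Lemma \ref{blow}(a),
\[
\int\big[\varphi|\nabla u|^2+tN(\varphi)\big]=0,\qquad\int\big[t|\nabla\varphi|^2|u_t|^2+\varphi N(\varphi)\big]\ge0 .
\]
Applied to $\varphi^2/(2t)$ in place of $\varphi$, the first relation gives $\int\varphi N(\varphi)=-\int\varphi^2|u_t|^2/t$. Hence
\begin{equation}\label{hardy}
\int_H|u_t|^2\Big(t|\nabla\varphi|^2-\frac{\varphi^2}t\Big)\ge0 .
\end{equation}

Since $t|\nabla u|^2$ is integrable on bounded subsets of $H$, dominated convergence extends \eqref{hardy} to Lipschitz functions with bounded support that vanish on $\{t=0\}$. Take $\varphi=\beta(r)\min(1,t/\tau)$ with $\beta\in C_0^\infty(0,\infty)$. On $\{0<t<\tau\}$,
\[
t|\nabla\varphi|^2-\frac{\varphi^2}t=\frac{t^3}{\tau^2}\Big(\beta'^2+\frac{2\beta\beta'}r\Big)\le C_\beta\,t .
\]
Letting $\tau\to0$, we obtain $\int_H\beta^2|u_t|^2/t\le\int_Ht\,\beta'^2|u_t|^2$.

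Let $\Sigma=H\cap\partial B_1$. By homogeneity the last inequality is
\[
\int_\Sigma\frac{|u_t|^2}t\int_0^\infty\beta^2r^{n-4}\,dr\le\int_\Sigma t|u_t|^2\int_0^\infty\beta'^2r^{n-2}\,dr .
\]
The best constant in the one dimensional Hardy inequality is $(n-3)^2/4$. Optimizing in $\beta$ therefore gives
\[
\int_\Sigma\frac{|u_t|^2}t\le\frac{(n-3)^2}4\int_\Sigma t|u_t|^2<\infty .
\]
For $3\le n\le5$ the constant is at most $1$. Since $t<1$ almost everywhere on $\Sigma$, we conclude that $u_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i), and of Theorem \ref{thmA}(i) for $n\ge3$]
By Lemmas \ref{blow} and \ref{rigid}, $u=\phi(z)$ with $\phi\in H^1_{\rm loc}(\R^{n-1};\SF^{m-1})$ homogeneous of degree $0$.

Take a compactly supported sphere valued perturbation of the map $(t,z)\mapsto\phi(z)$ on $\R^n$, and translate it by $L$ in the direction $t$. Apply Lemma \ref{blow}(a), divide by $L$ and let $L\to\infty$. This shows that $(t,z)\mapsto\phi(z)$ locally minimizes the unweighted Dirichlet integral in $\R^n$. The cross section of a locally minimizing map which is independent of one variable is locally minimizing \cite[\S5]{SU1}. So $\phi$ is a minimizing tangent map.

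By Lemmas \ref{blow} and \ref{mono}, $\phi$ is constant if and only if $\Theta_\infty=0$, that is, if and only if $y$ has the form \eqref{triv}. When $m\ge n$ this is the case, by (T1) with $d=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(ii)]
By part (i) and (T2), every limit is $u=Az/|z|$. In particular, $\nabla u$ is locally bounded in $\{z\ne0\}$.

Suppose that \eqref{mod} fails. Then there are $\gamma>0$ and points $x^k=(t_k,z_k)$ with
\[
R_k=|z_k|\to\infty,\qquad-b\le t_k\le bR_k,\qquad|w(x^k)|\le1-\gamma .
\]
Along a subsequence, Lemma \ref{blow} applies and $x^k/R_k\to x^*=(t_*,z_*)$ with $|z_*|=1$.

If $t_*>0$, Lemmas \ref{inner} and \ref{blow}(b) give $\int_{B_\rho(x^*)}t|\nabla u|^2\ge c_\gamma t_*\rho^{n-2}$ for all small $\rho$. This is impossible, since the integral is $O(\rho^n)$.

Suppose that $t_*=0$. Let $\Theta^k$ be the function $\Theta$ of the minimal solution $w(t,z+z_k)$. By Lemmas \ref{mono} and \ref{growth},
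\begin{equation}\label{thk}
\Theta^k(R')\ge\Theta^k(R)-C/R\qquad\text{for }R_0\le R\le R'.
\end{equation}
Lemma \ref{blow}(b) gives $\lim_k\Theta^k(\rho R_k)=O(\rho^2)$ as $\rho\to0$. We obtain a contradiction by bounding this limit below independently of $\rho$. Passing to a subsequence, there are two cases.
\begin{itemize}
\item If $t_k\to\infty$, Lemma \ref{inner} gives $\Theta^k(3t_k)\ge c_\gamma$. Apply \eqref{thk} with $R=3t_k$ and $R'=\rho R_k$.
\item If $t_k$ is bounded, we may assume that $w(t,z+z_k)$ converges in $C^2_{\rm loc}$ to a solution $\bar w$ of \eqref{weq}. It satisfies the bound of Lemma \ref{growth}, and $|\bar w|\not\equiv1$. By Lemma \ref{mono}, its function $\bar\Theta$ has a positive limit. Fix $R$ with $\bar\Theta(R)>C/R$, and apply \eqref{thk} together with $\Theta^k(R)\to\bar\Theta(R)$.
\end{itemize}
This proves \eqref{mod}.

By \eqref{mod}, for fixed $t_0$ and large $R$ the map $w$ has no zero in $\{t_0\le t\le R,\ |z|\ge R\}$. So its degree on large spheres of $\{t=t_0\}$ equals its degree on $\{t=R,\ |z|=R\}$. It remains to compute the degree of $w_k$ on $\Gamma=\{t=1,\ |z|=1\}$ for large $k$. We use the averaging argument of \cite{BN}.

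Fix a small $\rho_0$. Lemmas \ref{inner} and \ref{blow}(b) give
\[
\rho^{2-n}\int_{B_\rho(x)}|\nabla w_k|^2\le C\rho_0^2+o(1),\qquad\text{uniformly in }x\in\Gamma,\ 0<\rho\le\rho_0 .
\]
Also $|w_k|\to1$ uniformly near $\Gamma$, by \eqref{mod}. By the Poincar\'e inequality, the mean of $w_k$ over $B_\rho(x)$ then has modulus at least $\frac12$ for large $k$. As $\rho$ runs from $0$ to $\rho_0$, these means form a nonvanishing homotopy on $\Gamma$. It joins $w_k$ to a map which is uniformly within $C\rho_0+o(1)$ of $Az/|z|$. Hence the degree is $\det A=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Let $S_L$ be the round sphere of dimension $n-1$ and radius $L$. Minimize $E$ on the cylinder $(-L,L)\times S_L$ among the maps in $H^1_0\cap L^4$ satisfying $y(x_1,-\zeta)=-y(x_1,\zeta)$. The direct method gives a minimizer $y_L$. We may take it bounded, since the nearest point retraction onto the ball of radius $\sqrt{L/2}$ does not increase the energy.

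The first variation at $y_L$ vanishes on odd test maps by minimality, and on even ones by parity. So $y_L$ is a smooth solution of \eqref{pain} on the cylinder. The function $q=|y_L/h|^2$ vanishes on the boundary and satisfies $\dv(\omega\nabla q)\ge4\omega^2(q-1)q$. The maximum principle gives $|y_L|\le h$.

Since $m\le n-1$, the Borsuk--Ulam theorem provides $\zeta_L\in S_L$ with $y_L(0,\zeta_L)=0$. Use normal coordinates on $S_L$ centred at $\zeta_L$. As $L\to\infty$, the metric converges smoothly on compact sets to the Euclidean one. By elliptic estimates, a subsequence of $y_L$ converges in $C^2_{\rm loc}(\R^n)$ to a solution $y$ of \eqref{pain} with $y(0)=0$.

Given $\phi\in C_0^\infty(\R^n;\R^{n-1})$ with values in $\R^m$, read it in these coordinates and extend it by oddness to a neighbourhood of $-\zeta_L$. For large $L$ the two supports are disjoint, and they contribute equally to the change of energy. So each contribution is nonnegative. Letting $L\to\infty$ shows that $y$ is minimal.

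Finally, $0$ is not minimal, since a small bump placed far out in $\{x_1<0\}$ has negative energy. Hence $y\not\equiv0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCL} H. Brezis, J.-M. Coron, E. H. Lieb, Harmonic maps with defects, Comm. Math. Phys. 107 (1986).
\bibitem{BN} H. Brezis, L. Nirenberg, Degree theory and BMO, Part I, Selecta Math. 1 (1995).
\bibitem{CR} X. Cabr\'e, X. Ros-Oton, Regularity of stable solutions up to dimension 7 in domains of double revolution, Comm. Partial Differential Equations 38 (2013).
\bibitem{CDKSV} M. G. Clerc, J. D\'avila, M. Kowalczyk, P. Smyrnelis, E. Vidal-Henriquez, Theory of light-matter interaction in nematic liquid crystals and the second Painlev\'e equation, arXiv:1610.03044.
\bibitem{CKS1} M. G. Clerc, M. Kowalczyk, P. Smyrnelis, Symmetry breaking and restoration in the Ginzburg--Landau model of nematic liquid crystals, J. Nonlinear Sci. 28 (2018).
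\bibitem{CKS2} M. G. Clerc, M. Kowalczyk, P. Smyrnelis, The connecting solution of the Painlev\'e phase transition model, arXiv:1807.05580.
\bibitem{DZ} P. Deift, X. Zhou, Asymptotics for the Painlev\'e II equation, Comm. Pure Appl. Math. 48 (1995).
\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, On global solutions to semilinear elliptic equations related to the one-phase free boundary problem, Discrete Contin. Dyn. Syst. 39 (2019).
\bibitem{Gui} C. Gui, Hamiltonian identities for elliptic partial differential equations, J. Funct. Anal. 254 (2008).
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.-H. Lin, Stable defects of minimizers of constrained variational principles, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988).
\bibitem{HM} S. P. Hastings, J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73 (1980).
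\bibitem{IN} R. Ignat, L. Nguyen, Global minimality of the degree-one Ginzburg--Landau vortex solution in the unit ball in dimensions $n\ge2$, arXiv:2609.35398.
\bibitem{JK} W. J\"ager, H. Kaul, Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems, J. Reine Angew. Math. 343 (1983).
\bibitem{LM} L. Lassoued, P. Mironescu, Ginzburg--Landau type energy with discontinuous constraint, J. Anal. Math. 77 (1999).
\bibitem{Li} X. Li, Optimal regularity of stable harmonic maps to spheres, arXiv:2608.20272.
\bibitem{LW} F.-H. Lin, C. Y. Wang, Stable stationary harmonic maps to spheres, Acta Math. Sin. (Engl. Ser.) 22 (2006).
\bibitem{LZ} Y. Liu, L. Zhao, Stable solutions of the Ginzburg--Landau equation, arXiv:2612.09577.
\bibitem{MP} V. Millot, A. Pisante, Symmetry of local minimizers for the three-dimensional Ginzburg--Landau functional, J. Eur. Math. Soc. 12 (2010).
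\bibitem{Mi} P. Mironescu, Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale, C. R. Acad. Sci. Paris 323 (1996).
\bibitem{Na} T. Nakajima, A remark on instability of harmonic maps between spheres, Pacific J. Math. 240 (2009).
\bibitem{Ok} T. Okayasu, Regularity of minimizing harmonic maps into $S^4$, $S^5$ and symmetric spaces, Math. Ann. 298 (1994).
\bibitem{Pi} A. Pisante, Two results on the equivariant Ginzburg--Landau vortex in arbitrary dimension, J. Funct. Anal. 260 (2011).
\bibitem{Sa} E. Sandier, Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998).
\bibitem{SU1} R. Schoen, K. Uhlenbeck, A regularity theory for harmonic maps, J. Differential Geom. 17 (1982).
\bibitem{SU2} R. Schoen, K. Uhlenbeck, Regularity of minimizing harmonic maps into the sphere, Invent. Math. 78 (1984).
\bibitem{Sm} P. Smyrnelis, Vortex solutions in the Ginzburg--Landau--Painlev\'e theory of phase transition, arXiv:1911.10593.
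\bibitem{So} C. Sourdis, Energy minimality property of the connecting solution of the Painlev\'e phase transition model, arXiv:1905.04846.
\end{thebibliography}

\end{document}
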